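\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{fact}[tm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}

\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\es}{\mathbb{E}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\exit}{\mathrm{exit}}
\newcommand{\pv}{\mathrm{pv}}
\newcommand{\lp}{\mathrm{lp}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\BB}{\mathbb{B}}
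\newcommand{\HH}{\mathsf{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\pins}{\triangleleft}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cut}{\setminus}

\title{Mice with a proper class of Woodin cardinals have no bedrock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a short extender mouse satisfying ZFC, and let $M^\lp$ be the lower part model obtained by iterating the least measure of $M$ out of the universe. We prove that, below the supremum of the Woodin cardinals of $M$, the mantle of $M$ is contained in $M^\lp$. No smallness, minimality or self-iterability is assumed, and $M$ may have strong and superstrong cardinals. It follows that if $M$ has a proper class of Woodin cardinals, then $M$ has no bedrock, and no model in its generic multiverse satisfies the Ground Axiom or $V=\text{Ultimate-}L$. If in addition the segments of $M^\lp$ are iterable in the generic extensions of $M$, then the mantle is exactly $M^\lp$. The proof compares the $\star$-translations of two different iterates of $M$ over a common real.
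\end{abstract}

\tableofcontents

\section{Introduction}

Our background theory is ZFC. A \emph{ground} of a model $M$ of ZFC is an inner model of ZFC over which $M$ is set-generic. The \emph{mantle} $\MM^M$ is the intersection of the grounds \cite{fhr}. By Usuba \cite{ddg}, $\MM^M$ satisfies ZFC and is unchanged by set forcing. It is a ground exactly when $M$ has a \emph{bedrock}, that is, a ground with no proper ground. We study the mantle of a mouse by comparing it with the following model.

\begin{dfn}\label{dfn:lp}
Let $M$ be a mouse satisfying ZFC, with a total extender on its sequence. Let $U^M$ be the first such extender and $\mu^M=\crit(U^M)$. Let $\langle M_\theta\rangle_{\theta<\OR^M}$ be the linear iteration of $M$ by $U^M$ and its images. Set
\[ M^\lp=\bigcup_{\theta<\OR^M}M_\theta|\mu^{M_\theta}. \]
\end{dfn}

This is an inner model of $M$ satisfying ZFC, with no total extender on its sequence. Its segments depend only on $M|\lh(U^M)$. Every regular cardinal of $M$ above $\lh(U^M)$ is inaccessible in $M^\lp$.

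Woodin observed that a mouse with a Woodin cardinal has a proper ground (see \cite{vm1}). Fuchs and Schindler \cite{vm0} treated tame mice with no strong cardinal. Under further iterability and definability hypotheses they showed that the mantle is a lower part model, and so is not a ground. For example, $\MM^{M_1}=M_1^\lp$.

Strong cardinals change the picture. Sargsyan and Schindler \cite{vm1} showed that the least mouse $M_{\sw1}$ with a strong above a Woodin has a bedrock, which is a strategy mouse with a Woodin cardinal. Sargsyan, Schindler and Schlutzenberg \cite{vm2} obtained a bedrock with two Woodins, and Schlutzenberg \cite{vmom} one with $\om$ Woodins, namely the Varsovian model of $M_{\sw\om}$. The last two results rely on an adaptation of $\star$-translation announced in \cite{star}.

This progression raises the question whether a large enough mouse has a bedrock with a proper class of Woodin cardinals. Such a bedrock would be a candidate for Woodin's axiom $V=\text{Ultimate-}L$ \cite{ultL}. Its existence would also be an analogue, for mice, of Usuba's theorem that an extendible cardinal yields a bedrock \cite{ext}. We show that this happens nowhere in the short extender hierarchy.

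\begin{tm}\label{tm:main}
Let $M$ be a mouse satisfying \textup{ZFC}, either a set or a proper class, with a Woodin cardinal. Let $\Lambda\leq\OR^M$ be the supremum of its Woodin cardinals.
\begin{enumerate}
\item\label{main:HOD} If $\delta$ is a Woodin cardinal of $M$ but not a limit of such, and $G\sub\Coll(\om,\delta)$ is $M$-generic, then $V_\delta\cap\HOD^{M[G]}\sub M^\lp$.
\item\label{main:mantle} $V_\Lambda\cap\MM^M\sub M^\lp$.
\item\label{main:bedrock} Suppose $\Lambda=\OR^M$. Then:
\begin{enumerate}
\item $\MM^M\sub M^\lp$, and every regular cardinal of $M$ above $\lh(U^M)$ is inaccessible in $\MM^M$,
\item $M$ has no bedrock,
\item no model in the generic multiverse of $M$ satisfies the Ground Axiom or $V=\text{Ultimate-}L$.
\end{enumerate}
\item\label{main:exact} Suppose $\Lambda=\OR^M$, and that
\begin{itemize}
\item[$(*)$] for every $\eta$, $\Coll(\om,\eta)$ forces over $M$ that each segment of $M^\lp$ of height ${<}\eta$ is $(\om_1+1)$-iterable.
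\end{itemize}
Then $\MM^M=M^\lp$.
\end{enumerate}
\end{tm}

\begin{rem}
Parts \ref{main:HOD}--\ref{main:bedrock} have no hypotheses beyond those stated, and nothing from \cite{vm1,vm2,vmom} is used in the proof. The examples in those papers show that the bound $\Lambda$ in part \ref{main:mantle} cannot be dropped. Hypothesis $(*)$ is a self-iterability statement of the kind studied in \cite{sile,odle,star}. We do not verify it for any non-tame mouse. Without it we prove only the inclusion $\MM^M\sub M^\lp$, and in particular we do not prove that $\MM^M$ has no measurable cardinal.
\end{rem}

Here is the plan. To keep a set $X\notin M^\lp$ out of the mantle, we find a long linear iterate $M'$ of $M$ which omits $X$. We then look for a generic extension common to an iterate of $M$ and a premouse that begins like $M'$. The difficulty is that the Woodin cardinal $\delta$ at which we work may be overlapped by total extenders. The P-constructions of \cite{vm2,vmom} match such extenders one for one. No such matching is available in general, because passing to $M'$ can create new strong cardinals below $\delta$.

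Instead we take $M$ countable and make a real $x$ coding all of $M$ generic on both sides. An overlapping extender $F$ can then be traded for the structure $\Ult(M,F)$. This turns both sides into hierarchies over $x$ with no overlaps, and we compare those. They need not turn out equal. To get the inequality in the direction we need, we treat an $\om$-sequence of linear iterates at once and see which one reaches its Woodin cardinal first.

Trading overlapping extenders for ultrapowers is the idea of \emph{$\star$-translation}, due to Steel, Neeman and Closson \cite{dmatm,closson} and developed further by Schlutzenberg \cite{odle,star}. There it is used to find a Q-structure inside a given background mouse. We need a different form, so we prove what we use. The notion of a buffered segment is adapted from \cite{star}. Our handling of drops in $\lambda$-indexed genericity iterations is modelled on \cite[\S5.2]{stacks}.

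\subsection{Terminology and notation}

Premice are $\lambda$-indexed \cite{jensen,zeman}. Their extenders are short, and may be superstrong. Proper segments are sound and solid. The initial segment condition says that a whole proper initial segment of the active extender $F^N$ belongs to $N$. A \emph{mouse} is a premouse $N$ such that every countable premouse elementarily embeddable into a segment of $N$ is $(\om_1,\om_1+1)$-iterable.
\begin{enumerate}[label=--]
\item $N|\gamma$ is the segment of $N$ of height $\gamma$, with its active extender, and $N^\pv$ is $N$ without its active extender. $\J(N)$ is the next level above $N$, and $\J_\beta(N)$ the $\beta$th.
\item For $E\in\es_+^N$, $\lh(E)$ is its index, $\lambda(E)$ is the image of its critical point, and $\exit(E)=N|\lh(E)$.
\item ``Woodin'' always means Woodin as witnessed by the extender sequence.
\item For premice, ZFC and $\ZFC^-$ are stated in the language with $\es$. Grounds and HOD refer to the universe alone.
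\item Iteration trees are normal. So if $E$ is used, then $\lh(E)$ is a cardinal in every later model $N$, and $N|\lh(E)=\exit(E)^\pv$. Extenders are close to the models to which they are applied.
\end{enumerate}

\section{Fine structural preliminaries}

We use Jensen's $\Sigma^*$-theory for acceptable $J$-structures $\fA$, as in \cite[Chapters 1, 3]{zeman}. The projecta are $\rho^n(\fA)$ and $\rho^\om(\fA)$. Parameters are finite sets of ordinals, ordered by $<^*$, which compares them at their largest difference. The least good parameter is $p^\fA$. Let $\HH(\fA)$ be the closure of $\rho^\om(\fA)\cup p^\fA$ under the good $\Sigma^*$ functions. So $\fA$ is sound iff $\HH(\fA)=\fA$, and then every good parameter is very good. The following is standard.

\begin{fact}\label{fact:it}
Let $\pi:\fA\to\fB$ come from an iteration by $*$-ultrapowers, using extenders close to the models to which they are applied, with critical points $\geq\kappa\geq\rho^\om(\fA)$. Then $\pi$ is $\Sigma^*$-preserving and maps good parameters to good parameters. The two structures have the same subsets of $\kappa$ and the same projecta $\leq\kappa$. If $\fA$ is solid then $\pi(p^\fA)=p^\fB$. Whenever $\pi(p^\fA)=p^\fB$, we have $\HH(\fB)=\pi``\HH(\fA)$.
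\end{fact}

\begin{lem}\label{lem:const}
If $\fA$ is sound and solid and $c\in\OR^\fA$, then the expansion $(\fA,c)$ is sound and solid.
\end{lem}
\begin{proof}
Let $p=p^\fA$ and $q=p^{(\fA,c)}$. Then $q\cup\{c\}$ is good for $\fA$, hence very good, which gives soundness.

Let $\nu\in q$, with $\rho^{n+1}\leq\nu<\rho^n$. Let $H$ be the $\Sigma_1^{(n)}$-hull of $\nu\cup(q\cut(\nu+1))\cup\{c\}$. By the minimality of $q$, $\nu\notin H$. Let $s\sub\OR\cut\nu$ be $<^*$-least such that $H$ is the $\Sigma_1^{(n)}$-hull of $\nu\cup s$. Note that $s$ is very good for the degrees ${<}n$.

Suppose $p\cut\nu<^*s$. By soundness, $s$ is generated by some finite $a\sub\nu$ and some parameter $s'<^*s$. As $s$ is very good for the degrees ${<}n$, the existence of such an $s'$ is a $\Sigma_1^{(n)}$ assertion about $(a,s)$. So there is such an $s'$ in $H$, contradicting the minimality of $s$. Also $s\neq p\cut\nu$, since $H\neq\fA$.

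So $s<^*p\cut\nu$. Let $\nu'\in p$ be the largest difference. Then $\nu\leq\nu'<\rho^n$, because $s$ is good for the degrees ${<}n$. The solidity witness for $\nu'$ is therefore a generalized witness for $(\nu,s)$. So the transitive collapse of $H$ is in $\fA$ \cite[\S1.12]{zeman}.
\end{proof}

\section{The genericity iteration}\label{sec:gen}

Sections \ref{sec:gen}--\ref{sec:comp} prove the following proposition, from which the main theorem will follow quickly.

\begin{prop}\label{prop:common}
Let $M$ be a countable, passive, pointwise definable mouse satisfying $\ZFC^-$. Suppose that in $M$, $\delta_0$ is the least Woodin cardinal above $\eta$, $\delta_0^{++}$ exists, and $\alpha,\lh(U^M)<\eta$. Then there are an elementary $j:M\to P$, a premouse $R\models\ZFC^-$ and a real $x$ such that, with $\delta=j(\delta_0)$:
\begin{enumerate}
\item\label{common:same} $P[x]$ and $R[x]$ are $\Coll(\om,\delta)$-generic extensions of $P$ and $R$, and have the same universe,
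\item\label{common:lp} every subset of $j(\alpha)$ in $R$ belongs to $P^\lp$,
\item\label{common:def} for each $P$-cardinal $\theta>\delta$, $R|\theta$ is definable over $(P|\theta)[x]$ from $x$ and an integer, by a formula independent of $M$.
\end{enumerate}
\end{prop}

Fix such $M,\alpha,\eta,\delta_0$. Let $i_\theta:M\to M_\theta$ be the maps of the linear iteration by $U^M$. Set $\theta_0=0$ and $\theta_{k+1}=\theta_k+i_{\theta_k}(\alpha)+1$. Write $M^k=M_{\theta_k}$, and let $\alpha_k,\eta_k,\mu_k$ be the images of $\alpha,\eta,\mu^M$ in $M^k$. Then
\begin{equation}\label{eqn:lp}
\text{every subset of }\alpha_k\text{ in }M^{k+1}\text{ belongs to }(M^k)^\lp.
\end{equation}
Also, every element of $M^k$ is definable over $M^k$ from ordinals ${<}\mu_k$.

Fix an $(\om_1+1)$-strategy $\Sigma_k$ for each $M^k$. Since $M^k\models\ZFC^-$, its ultrapowers commute with $\J$, and we regard trees on $M^k$ as trees on $\J(M^k)$.

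\subsection{Critical extenders}

\begin{dfn}
Let $k<\om$, $y\sub\OR$, and let $N$ be a premouse. A pair $(E,\nu)$ is \emph{$k$-relevant} for $N$ iff
\begin{enumerate}[label=--]
\item $E\in\es_+^N$ is $N$-total and $\nu$ is an $N$-cardinal,
\item $\eta_k<\crit(E)<\nu\leq\lambda(E)$, and
\item $\exit(E)^\pv$ has no Woodin cardinal in $(\eta_k,\lambda(E)]$.
\end{enumerate}
Such a pair induces the axioms $E(\vec\varphi)_\xi\to\bigvee\vec\varphi$. Here $\vec\varphi\in N$ is a $\crit(E)$-sequence of infinitary propositional formulas from $N|\crit(E)$, $\xi<\nu$, and $E(\vec\varphi)_\xi\in N|\nu$. The pair is \emph{bad} iff $y$ violates one of these axioms.

An extender $E$ is \emph{critical} for $N$ iff there is a chain $N=P_0,\ldots,P_l$, with bad pairs $(E_i,\nu_i)$ for $P_i$, such that $P_{i+1}=\exit(E_i)$ and $E=E_l$.
\end{dfn}

Suppose $\delta$ is Woodin in $N$ and $N$ has no Woodin in $(\eta_k,\delta)$. By reflection, the last clause of relevance is then automatic for total extenders with critical point ${>}\eta_k$ and index ${<}\delta$. So by Woodin's argument (see \cite[\S7.2]{outline}), the $\delta$-generator extender algebra $\BB^N$ given by the axioms with index ${<}\delta$ is $\delta$-cc in $N$. If none of these pairs is bad, then $y\cap\delta$ is $\BB^N$-generic over $N$.

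\begin{lem}\label{lem:crit}
Fix $k$ and $y$.
\begin{enumerate}
\item\label{crit:local} Whether $E$ is critical for $N$ depends only on $N$ and $y\cap\lh(E)$.
\item\label{crit:mono} Let $E$ be the least critical extender for $N$. Suppose $N'|\lh(E)=\exit(E)^\pv$ and $\lh(E)$ is an $N'$-cardinal. Then $N'$ has no critical extender of index $\leq\lh(E)$.
\item\label{crit:drop} In a normal tree using only critical extenders, every model above a drop has a bad pair.
\end{enumerate}
\end{lem}
\begin{proof}
Part \ref{crit:local}: If $\nu_{i+1}\leq\nu_i$ in a chain, then $(E_{i+1},\nu_{i+1})$ is already bad for $P_i$, because $\nu_i$ is a $P_i$-cardinal. So $E_i$ can be deleted. Thus we may assume $\nu_0<\ldots<\nu_l<\lh(E)$, and then only $y\cap\lh(E)$ matters.

Part \ref{crit:mono}: Suppose a chain for $N'$ ends in $E'$, where $\lh(E')<\lh(E)$. Its first pair of index ${<}\lh(E)$ is bad for $\exit(E)$. So we can append the rest of the chain to a chain for $E$. Then $E'$ is critical for $N$, a contradiction.

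Part \ref{crit:drop}: Let the last drop on the branch be from $N$ to $R\pins N$, made in order to apply an extender with critical point $\kappa$. Let $E$ be the extender that was chosen from $N$, so $\exit(E)\ins R$. Take a chain for $E$ with increasing $\nu_i$, put $P_{l+1}=\exit(E)$, and fix $i$ with $P_{i+1}\ins R\pins P_i$.

If $\kappa<\nu_i$, then every subset of $\kappa$ in $P_i$ is in $P_i|\nu_i$, hence in $\exit(E)$. This contradicts $R\pins P_i$. So $\nu_i\leq\kappa$. Now $(E_i,\nu_i)$ is bad for $R$, and the iteration map from $R$ is the identity below $\nu_i$. So the image of $E_i$, paired with $\nu_i$, is bad for the final model.
\end{proof}

\subsection{The construction}

We build trees $\Tt_k$ via $\Sigma_k$, for all $k<\om$ simultaneously, together with a set $y$. We refer to $\Tt_k$ as \emph{side $k$}. If $N$ is a non-dropping model on side $k$, let $\delta^N$ be its least Woodin above $\eta_k$. By the last clause of relevance, $\delta^N$ exceeds the index of every extender critical for $N$. It also exceeds the index of every extender used earlier on side $k$.

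At stage $\beta$, let $f_\beta$ be the supremum of $\om$ and the indices used so far on all sides. We proceed in three steps.
\begin{enumerate}
\item Add to $y$ a code for the trees built so far, including any branches just chosen. At stage $0$, add a real coding $\langle M^k\rangle_{k<\om}$. We use a fixed decodable coding, placed between $f_\beta$ and the next admissible ordinal.
\item For each $k$, let $\gamma^k$ be the least index of an extender critical for the current model $N$ on side $k$. If there is none, then $N$ is non-dropping by Lemma \ref{lem:crit}, and we set $\gamma^k=\delta^N$. Let $\gamma_\beta=\min_k\gamma^k$.
\item If $\gamma_\beta=\gamma^k$ for some side $k$ with no critical extender, stop. Otherwise, use the extender with index $\gamma_\beta$ on each side with $\gamma^k=\gamma_\beta$.
\end{enumerate}
After stage $\beta$, $y\cap\gamma_\beta$ never changes. So by Lemma \ref{lem:crit} and the remarks on $\delta^N$, the $\gamma_\beta$ strictly increase. The trees are thus normal once padding is removed, and each extender used remains critical.

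\begin{lem}\label{lem:reflect}
Let $\Tt$ be an initial segment of some $\Tt_k$ of limit length, and let $\theta=\delta(\Tt)$. Let $W$ be a transitive model of $\ZFC^-$ containing $\Tt$ and $y\cap\theta$, in which $M^k$ is countable, $\theta$ is regular and uncountable, and $H_{\theta^+}$ exists. Then $\Sigma_k(\Tt)\notin W$.
\end{lem}
\begin{proof}
Suppose $b=\Sigma_k(\Tt)\in W$. In $W$, $\Tt$ has length $\theta$ and its models have size ${<}\theta$. Take a hull containing $\Tt$, $b$ and $y\cap\theta$, whose uncollapse $\sigma$ has critical point $\kappa$, with $\sigma(\kappa)=\theta$. As usual, $\kappa\in b$ and $\sigma$ agrees with $i^\Tt_{\kappa b}$.

The first extender $E$ used along $b$ after $\kappa$ has critical point $\kappa$, and induces an axiom violated by $y$. So for some $\vec\varphi$ and $\xi$, $y$ satisfies $E(\vec\varphi)_\xi=\sigma(\vec\varphi)_\xi$ but not $\bigvee\vec\varphi$. Then $y\cap\theta$ satisfies $\bigvee\sigma(\vec\varphi)$. By elementarity $y\cap\kappa$ satisfies $\bigvee\vec\varphi$, a contradiction.
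\end{proof}

Applying this with $\theta=\om_1$ shows that the construction stops at a countable stage $\beta$. Let $\delta=\gamma_\beta$. Fix a side $m$ which causes the stop, let $\J(P)$ be its last model, and let $j:M\to P$ be the iteration map. So $\delta=j(\delta_0)$ and $j(\alpha)=\alpha_m$.

Replace $y$ by $y\cap\delta$. Then $y$ is $\BB^P$-generic, and $\delta$ is regular in
\[ W=P[y]. \]
Let $N_k$ be the last model of $\Tt_k$. No $N_k$ has a critical extender of index ${<}\delta$, and each has height $\geq\delta$.

\begin{lem}\label{lem:outcome}
Each $\Tt_k$ consists of a limit length tree $\Tt_k^-\in W$, with $\delta(\Tt_k^-)=\delta$, followed by a final branch $b_k$. The model $N_k|\delta=M(\Tt_k^-)$ has no Woodin cardinal in $(\eta_k,\delta)$.
\end{lem}
\begin{proof}
All indices used are ${<}\delta$. If those on side $k$ were bounded in $\delta$, then $y$ would code all of $\Tt_k$. Then $N_k$ would have size ${<}\delta$ in $W$, which is impossible. So they are cofinal in $\delta$, and $y$ codes $\Tt_k^-$. The last assertion holds because every extender used satisfies the last clause of relevance.
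\end{proof}

We now define the Q-structure $Q_k\ins N_k$. There are two cases.

Suppose $\delta$ is Woodin in $N_k$. Then $N_k$ has no bad pair, so $b_k$ does not drop. Thus $N_k=\J(P')$, where $P'\models\ZFC^-$ and every element of $P'$ is definable from ordinals ${<}\delta$. We set $Q_k=N_k$. In particular $Q_m=\J(P)$.

Otherwise, let $Q_k\pins N_k$ be the least segment of height $\geq\delta$ such that $\delta$ is not Woodin in $\J(Q_k)$. Then $\rho^\om(Q_k)=\delta$, since $\delta$ is an $N_k$-cardinal.

\begin{lem}\label{lem:notin}
$Q_k\notin W$.
\end{lem}
\begin{proof}
By the uniqueness of branches with a given Q-structure \cite[\S6]{outline}, $b_k$ is the only cofinal branch of $\Tt_k^-$ whose Q-structure is $Q_k$. Suppose $Q_k\in W$. By $\Sigma^1_1$-absoluteness, $b_k$ belongs to every $\Coll(\om,\delta)$-extension of $W$. So $b_k\in W$, contradicting Lemma \ref{lem:reflect}.
\end{proof}

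In particular, $Q_k$ properly extends the least admissible segment above $\delta$. Also $\delta$ is Woodin in $Q_k$, and $y$ is generic over $Q_k$.

\section{The translation}

In this section $k$ is either $m$ or $m+1$.

\subsection{Nodes and their generic extensions}

A \emph{continuation} is a countable normal tree via $\Sigma_k$ which extends $\Tt_k$, and whose first new extender, if any, lies on $\es_+^{Q_k}$. A \emph{node} is either $Q_k$ or the last model of a proper continuation. By the agreement between models, if $N$ is a node, then $N|\delta=M(\Tt_k^-)$ and every subset of $\delta$ in $N$ is in $Q_k$. So $\delta$ is Woodin in $N$, and $y$ is generic over $N$.

Call $F\in\es_+^N$ \emph{overlapping} iff $\crit(F)\leq\delta<\lh(F)$. From now on, ``non-overlapping'' refers to extenders with critical point ${>}\delta$.

\begin{lem}\label{lem:overlap}
Let $F$ be an overlapping extender of a node. Then $\mu_k<\crit(F)\leq\eta_k$. Letting $U_F=\Ult(M^k,F)$, the structure $\J(U_F)$ is a node.
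\end{lem}
\begin{proof}
Let $\kappa=\crit(F)$. In $\exit(F)^\pv$, $\delta\leq\lambda(F)$ and $\delta$ is Woodin. If $\kappa>\eta_k$, reflecting via $F$ gives a Woodin cardinal of $M(\Tt_k^-)$ in $(\eta_k,\delta)$. This contradicts Lemma \ref{lem:outcome}. Reflecting the existence of a total extender below $\lambda(F)$ gives $\mu_k<\kappa$.

Now use $F$ at the first point of the given continuation at which it is available. It is applied to $\J(M^k)$, without a drop.
\end{proof}

So $U_F\models\ZFC^-$ and $U_F|\lh(F)=\exit(F)^\pv$. Every element of $U_F$ is definable over $U_F$ from ordinals ${<}\lambda(F)$. The ultrapower map is the only elementary map $M^k\to U_F$ which is the identity on $\mu_k$.

Let $g\sub\Coll(\om,\delta)$ be generic over a countable transitive model of $\ZFC^-$ containing $Q_m$, $Q_{m+1}$ and $y$. Let $x$ be the natural real coding $(y,g)$, and let $\varepsilon=\om_1^x$.

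If $R$ is a proper segment of a node, then $(y,g)$ meets all dense sets definable over $R$. So if $R$ is admissible, or satisfies $\ZFC^-$, then so does $R[y][g]$. Conversely, every admissible set containing $x$ contains $\delta$, $M^k$ and $M(\Tt_k^-)$. So on both sides, $\varepsilon$ is the height of the least admissible segment above $\delta$. The objects just listed are $\Sigma_1$-definable over $\J_\varepsilon[x]$ from $x$, so we may use them in lightface definitions.

From now on, all segments considered have height $\geq\varepsilon$. For a segment $R$ of a node, let $R[x]$ be the $J$-structure of height $\OR^R$ built from $x$ and $\es^R\rest(\delta,\OR^R)$, with top predicate $F^R$. Its universe is $R[y][g]$.

The next fact is the usual fine structure of small forcing extensions; see \cite[Lemma 1.5]{sile} and \cite[\S2]{star}. As $\es^R$ and $F^R$ are kept as predicates, overlapping extenders make no difference to it.

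\begin{fact}\label{fact:forcing}
If $R$ is sound and solid and $\rho^\om(R)\geq\delta$, then $R[x]$ is sound and solid. It has the same projecta above $\delta$, and a projectum equal to $\delta$ becomes $\om$.

Let $\pi:R\to N$ be a drop-free part of a branch of a continuation, with $\crit(\pi)>\delta$. Then $\pi$ extends to an iteration map $R[x]\to N[x]$. This iteration uses the canonical extensions of the same extenders, and they are close to the models to which they are applied.
\end{fact}

We make one convention. \emph{Each structure over $x$ which has a largest cardinal is given a constant $c$ naming it}, and its fine structure is computed with this constant. Iteration maps preserve $c$. By Lemma \ref{lem:const}, Fact \ref{fact:forcing} remains true.

If $Q_k=\J(P')$ is the whole of $N_k$, then $c=\OR^{P'}$ and $Q_k[x]$ is the $\Sigma_1$-hull of $\emptyset$. So in both cases, $Q_k[x]$ is sound and solid and projects to $\om$. Similarly, $\J(U_F)[x]$ is the $\Sigma_1$-hull of $\lambda(F)$.

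\subsection{The structures $R^\star$}

\begin{dfn}
For a segment $R$ of a node, or the passivization of one, we define a $J$-structure $R^\star$ over $x$ by recursion:
\begin{enumerate}[label=--]
\item if $\OR^R=\varepsilon$ then $R^\star=\J_\varepsilon[x]$,
\item if $R=\J(R_0)$ then $R^\star=\J(R_0^\star)$,
\item if $R$ is a passive limit level then $R^\star$ is the union of the $R_0^\star$ for $R_0\pins R$,
\item if $F^R$ is non-overlapping then $R^\star$ is $(R^\pv)^\star$ with top predicate $F^R\rest\crit(F^R)^{+R}$, a function on ordinals,
\item if $F=F^R$ is overlapping then $R^\star=\J(U_F^\star)$.
\end{enumerate}
\end{dfn}

The recursion is wellfounded, because $U_{F'}\in U_F[x]$ for each overlapping extender $F'$ of $U_F$. The structure $R^\star$ is built from $x$ and a sequence of functions on ordinals. So translations from the two sides can be compared literally.

The \emph{constituents} of $R$ are its proper segments together with, for each overlapping $F\in\es_+^R$, the model $U_F$ and its constituents. Each constituent is a proper segment of a node. The map $R_0\mapsto R_0^\star$ is a bijection from the constituents of $R$ onto the proper segments of $R^\star$. Write $S\mapsto S^\flat$ for its inverse.

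Call $R$ \emph{buffered} iff for each overlapping $F\in\es_+^R$, there is an admissible $R_0\pins R$ with $\lh(F)<\OR^{R_0}$. Models of $\ZFC^-$ are buffered, and so is any $R$ with a non-overlapping top extender. If $R$ is not buffered, then $R=\J_\beta(R|\xi)$ for some $\beta\geq0$ and some $\xi$ indexing an overlapping extender $F$. In that case $R^\star=\J_{1+\beta}(U_F^\star)$.

\begin{lem}\label{lem:def}
\begin{enumerate}
\item\label{def:star} If $R$ is buffered, then $R^\star$ and $R[x]$ have the same universe, and the predicates of $R^\star$ are $\Delta_1$ over $R[x]$, uniformly in $R$.
\item\label{def:flat} The maps $S\mapsto S^\flat$ and $S\mapsto S^\flat[x]$, for $S\pins R^\star$, are $\Sigma_1$ over $R^\star$, uniformly in $R$.
\end{enumerate}
\end{lem}
\begin{proof}
We prove both parts by induction along the recursion.

Part \ref{def:flat}: It suffices to define $S^\flat$ over $S$, uniformly, from the earlier values. We start with $\J_\varepsilon[x]^\flat$, the least admissible segment above $M(\Tt_k^-)$.

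If $S$ is a passive limit, then $S^\flat$ is the union of those premice which are segments of $S_0^\flat$ for all sufficiently large $S_0\pins S$. If $S$ is active, we first recover the passive part in this way. We then recover the extender from its action on ordinals, using the order of construction.

Now let $S=\J(S_0)$. Either $S^\flat=\J(S_0^\flat)$, or else $S_0^\flat=U_F$ and $S^\flat=\exit(F)$ for some overlapping $F$. In the second case there is an elementary $i:M^k\to S_0^\flat$ which is the identity on $\mu_k$. This $i$ is definable over $S$, and $F$ is derived from it.

In the first case there is no such $i$. For otherwise, the theory of $M^k$ in parameters ${<}\mu_k$ would be definable over the proper segment $\J(S_0^\flat)$ of a node. It would then be in that node, and so in $M^k$, contradicting Tarski's theorem. So $S$ can tell the two cases apart.

Part \ref{def:star}: Let $F$ be overlapping, and let $R_0\pins R$ be the least admissible segment above $\lh(F)$. The admissible set $R_0[x]$ contains $F$ and $M^k$. Hence it contains $U_F$ and, by induction, $U_F^\star$. So $R_0^\star$ has the same height as $R_0$, and $R_0^\star\sub R_0[x]$. By part \ref{def:flat} we have $\exit(F)\in R_0^\star$, which gives the reverse inclusion.

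Outside these intervals the two hierarchies proceed in step. At each level, each is definable over the other, by induction and the clauses above. The recursion itself provides the $\Sigma_1$ witnesses.
\end{proof}

\subsection{Fine structural correspondence}

We define a common part $D^R$ of $R[x]$ and $R^\star$. If $R$ is buffered, $D^R$ is the universe of $R[x]$. Otherwise write $R=\J_\beta(R|\xi)$ as above. Then $D^R$ is the universe of $(R|\xi)[x]$, with the ordinal $\xi$ added if $\beta>0$. In every case, $D^R$ includes $R_0[x]$ for each segment $R_0$ satisfying $\ZFC^-$.

\begin{lem}\label{lem:corr}
Let $R$ be a segment of a node and $D=D^R$.
\begin{enumerate}
\item\label{corr:gen} $R[x]\sub R^\star$. Each of these structures is the $\Sigma_1$-hull of $D\cap\OR$, and they have the same subsets of each ordinal in $D$.
\item\label{corr:rel} They have the same projecta $\rho^n$ for $n\geq1$. For $n\geq1$, every lightface $\Sigma_1^{(n)}$ relation of either one agrees on $D$ with such a relation of the other. If there is a largest cardinal, this also holds for $n=0$.
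\item\label{corr:hull} They have the same standard parameter, and $\HH(R[x])\cap D=\HH(R^\star)\cap D$. So $R^\star$ is sound iff $R[x]$ is sound.
\end{enumerate}
\end{lem}
\begin{proof}
We argue by induction. The proper segments of $R^\star$ are then sound, by Fact \ref{fact:forcing}, so $R^\star$ is acceptable.

Part \ref{corr:gen}: For buffered $R$, use Lemma \ref{lem:def}. So let $R=\J_\beta(R|\xi)$ be unbuffered, let $F=F^{R|\xi}$, and let $U=U_F$.

By \L o\'s's theorem, the full satisfaction relation of $U$, on terms $[a,f]_F$, is $\Delta_1$ over $(R|\xi)[x]$. By the forcing theorem and Lemma \ref{lem:def}(\ref{def:star}), the same holds for $U^\star$, on terms for names. The elements of $(R|\xi)[x]$ are identified with their terms in a $\Delta_1$ way.

Continue level by level, using terms for the rudimentary functions. This codes each finite stage of the rudimentary closure of $\J_{1+\gamma}(U^\star)$ by an element of $\J_{\gamma+1}(R|\xi)[x]$. The coding is uniformly $\Sigma_1$ in $\xi$ and $\gamma$. Conversely, $(R|\xi)[x]$ is definable over $\J(U^\star)$, by the proof of Lemma \ref{lem:def}.

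It follows that $R[x]\sub R^\star$, and that if $\beta>0$ the two have the same subsets of $\xi$. If $\beta=0$ they have the same bounded subsets of $\xi$, since $\xi$ is a $U$-cardinal.

If $\beta=0$, then both structures are $\Sigma_1$-hulls of $\lambda(F)$; in $R^\star$ we use the constant $c=\OR^U$. If $\beta>0$, the $\Sigma_1$-hull of $\xi+1$ contains $(R|\xi)[x]$, respectively $U^\star$, and all of its elements. By induction on levels, this hull is transitive, so it is a level of the hierarchy. If it were a proper level, it would be admissible, being $\Sigma_1$-elementary. Then $R$ would be buffered. This proves part \ref{corr:gen}.

We record two consequences for unbuffered $R$. First, $\rho^1\leq\lambda(F)$ in both structures. Second, if $\beta>0$ they have the same largest cardinal.

Part \ref{corr:rel}: We first show that each $\Sigma_1$ relation of $R^\star$ agrees on $D$ with a $\Sigma_1$ relation of $R[x]$. For buffered $R$ this is Lemma \ref{lem:def}(\ref{def:star}). For $\beta=0$, a $\Sigma_1$ assertion over $\J(U^\star)$ is a recursive disjunction of first order assertions over $U^\star$, so the coding above suffices.

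For $\beta>0$, the ordinal $\xi$ need not be $\Sigma_1$-definable, but we do not need to identify it. We assert that there are an overlapping index $\xi'$ and an ordinal $\gamma$, with $\J_\gamma(R|\xi')\pins R$, such that one of the stages coded from $(\xi',\gamma)$ contains a witness. All these stages are stages of $R^\star$, and those with $\xi'=\xi$ are cofinal.

For the converse direction there are three cases.

\smallskip\noindent\textsc{Case 1.} $F=F^R$ is overlapping.

In $R^\star$, $U_F=(R^\star|c)^\flat$. The ultrapower map is computed from definitions over $U_F$. So the amenable pieces of $F$, and the segments of $R[x]$, are enumerated by a $\Sigma_1$ formula over $R^\star$.

\smallskip\noindent\textsc{Case 2.} $F^R$ is not overlapping, and $R[x]$ has a largest cardinal $c$.

Call a constituent $R_0$ \emph{certified} iff $c\leq\OR^{R_0}$ and some map of $c$ onto $\OR^{R_0}$ is definable over $R_0[x]$. This is a $\Sigma_1$ condition over $R^\star$. The certified segments are cofinal among the proper segments of $R$.

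We claim that every certified constituent is a segment of $R$. Suppose $R_0$ is not, so that it is reached through an overlapping $F\in\es^R$, and $\lh(F)\leq\OR^{R_0}\leq\OR^{U_F}$. Then $R_0$ is a proper segment of a node in which $\lh(F)$ is a cardinal. So certification gives $\lh(F)\leq c$. As $\lh(F)$ is not an $R$-cardinal, $\lh(F)<c$. But then $U_F\in(R|c)[x]$, so $\OR^{R_0}<c$, a contradiction.

So $R^\star$ can enumerate the stages of $R[x]$ by a $\Sigma_1$ formula. If $R$ is active, the pieces of $F^R$ are computed from its action on ordinals. This gives the converse.

\smallskip
In these two cases, part \ref{corr:gen} now shows that the two structures have the same $\rho^1$ and the same $H_{\rho^1}$, and that $H_{\rho^1}\sub D$. The rest of part \ref{corr:rel} follows by induction on $n$.

\smallskip\noindent\textsc{Case 3.} $R[x]$ has no largest cardinal.

Then $R$ is passive and buffered. By condensation, $(R|\kappa)[x]\prec_1R[x]$ for each $R$-cardinal $\kappa>\delta$. So $\rho^1=\OR^R$ for $R[x]$, and hence also for $R^\star$. A $\Sigma_1^{(1)}$ assertion over $R[x]$ can be put in the form ``there is a cardinal $\kappa$ such that $(R|\kappa)[x]\models\psi$''. This is $\Sigma_1^{(1)}$ over $R^\star$, because $R|\kappa=(R^\star|\kappa)^\flat$. Now induct on $n\geq1$.

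\smallskip
Part \ref{corr:hull}: By part \ref{corr:gen}, any ordinal outside $D$ is $\Sigma_1$-definable from smaller ordinals in $D$. So both standard parameters are contained in $D$. By part \ref{corr:rel}, the two structures have the same good parameters contained in $D$. They also have the same hulls, as far as elements of $D$ are concerned. Finally, either structure is sound iff its hull $\HH$ contains $D\cap\OR$.
\end{proof}

In particular, $Q_k^\star$ is sound and projects to $\om$. For each node $N$, all proper segments of $N^\star$ are sound. The proof also shows that $R$ is always definable from parameters over $R^\star$.

\subsection{Translations of iterates}

If $E$ is non-overlapping, we also write $E$ for its canonical extension to $\exit(E)[x]$.

\begin{dfn}
Let $E$ be non-overlapping and $\kappa=\crit(E)$. A structure $S$ \emph{remembers} $E$ iff
\begin{enumerate}[label=--]
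\item $\HH(S)\cap\lambda(E)=\kappa$, and
\item for each $X\sub\kappa$ in $\exit(E)[x]$, there is a set of ordinals $Y\in\HH(S)$ with $Y\cap\lambda(E)=E(X)$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:remember}
Let $N$ be the last model of a proper continuation which does not end by using an overlapping extender. Then $N^\star$ remembers some non-overlapping extender used in that continuation. In particular, $N^\star$ is not sound.
\end{lem}
\begin{proof}
We argue by induction on the length. Let $\pi:R\to N$ be the longest final part of the branch to $N$ which has no drops and uses only non-overlapping extenders of index ${>}\delta$. Then $\pi$ is non-trivial. Let $E$ be its first extender, and $\kappa=\crit(E)$. By Lemma \ref{lem:overlap}, $R$ is $Q_k$, or a proper segment of a node to which the branch dropped, or some $\J(U_F)$. In each case $\rho^\om(R[x])\leq\kappa$.

We claim that $\pi(p^{R[x]})=p^{N[x]}$. In the first two cases $R[x]$ is solid, so Fact \ref{fact:it} applies. In the third, $\lambda(F)\leq\kappa$ by normality, and $R[x]$ is the $\Sigma_1$-hull of $\lambda(F)$. So $\rho^1(R[x])\leq\kappa$ and $p^{R[x]}\sub\kappa$. By Fact \ref{fact:it}, $R[x]$ and $N[x]$ have the same good parameters contained in $\kappa$. This proves the claim. Hence
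\begin{equation}\label{eqn:hull}
\HH(N[x])=\pi``\HH(R[x]).
\end{equation}

Suppose $R[x]$ is sound. Then $\HH(N[x])$ is the range of $\pi$, and it meets $\lambda(E)$ in $\kappa$. Given $X$, let $Y=\pi(X)$. Then $Y\cap\lambda(E)=E(X)$. Also $Y\in(N|\pi(\kappa^{+R}))[x]\sub D^N$. So by Lemma \ref{lem:corr}, $N^\star$ remembers $E$.

Suppose $R[x]$ is not sound. Then $R=\J(U_F)$, and $R^\star=\exit(F)^\star$ is not sound. So $\exit(F)$ is neither $Q_k$ nor a proper segment of a node. It is therefore an earlier model of the continuation, with $F$ as its top extender, and the induction hypothesis applies to it. Thus $R^\star$ remembers some $E'$ used before $F$. We have $\lambda(E')\leq\lambda(F)\leq\kappa$, and both $R$ and $N$ are buffered. So by (\ref{eqn:hull}) and Lemma \ref{lem:corr}, $N^\star$ also remembers $E'$.
\end{proof}

\section{Comparison of the translations}\label{sec:comp}

Let $n=m+1$. We build continuations on sides $m$ and $n$, starting with the nodes $Q_m$ and $Q_n$.

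Suppose the current nodes are $A$ on side $m$ and $B$ on side $n$. If one of $A^\star,B^\star$ is a segment of the other, we stop. Otherwise let $\gamma$ be least such that $A^\star|\gamma\neq B^\star|\gamma$. These two levels differ only in their top predicates.

If $A^\star|\gamma$ is active, it equals $R^\star$, where $R$ is $A$ or a constituent of $A$. Here $\OR^R=\gamma$ and $F^R$ is non-overlapping. Let $F_1,\ldots,F_l$ be the overlapping extenders through which $R$ is reached, where possibly $l=0$. So $F_1\in\es_+^A$, $F_{i+1}\in\es^{U_{F_i}}$, $R\ins U_{F_l}$, and
\[ \lh(F_1)<\ldots<\lh(F_l)<\gamma. \]
On side $m$ we use $F_1,\ldots,F_l$, and then $F^R$. We do likewise on side $n$ if $B^\star|\gamma$ is active. At limit stages we follow the strategies.

Every later node $N$ on side $m$ has $N|\gamma=R^\pv$, so $N^\star|\gamma=(R^\star)^\pv$. Hence the ordinals $\gamma$ increase from stage to stage.

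The trees are normal. For let $\gamma'$ be an index used earlier on side $m$. Then $A|\gamma'\models\ZFC^-$, so $\OR^{U_F}<\gamma'$ for every overlapping $F$ with $\lh(F)<\gamma'$. Since $\gamma'<\gamma\leq\OR^{U_{F_1}}$, we get $\gamma'<\lh(F_1)$. Side $n$ is the same.

\begin{lem}\label{lem:incompat}
Let $E,G$ be non-overlapping extenders used on opposite sides, with the same critical point $\kappa$. Then their extensions measure the same subsets of $\kappa$. For some such subset $X$, the sets $E(X)$ and $G(X)$ differ below $\min(\lambda(E),\lambda(G))$.
\end{lem}
\begin{proof}
We may assume $\lh(E)\leq\lh(G)$. If the indices are equal, then $\exit(E)[x]$ and $\exit(G)[x]$ have the same universe. If also $E(X)=G(X)$ for all $X$, then $E$ and $G$ have the same action on $\kappa^+$. So there was no disagreement at that index, a contradiction.

Suppose $\lh(E)<\lh(G)$. Let $N$ be the node on the side of $E$ at the stage when $G$ is used. Then $\lh(E)$ is a cardinal in $N[x]$, hence in $N^\star$ by Lemma \ref{lem:corr}. The universe of $\exit(G)[x]$ is that of $N^\star|\lh(G)$. So $\lh(E)$ is a cardinal in $\exit(G)[x]$, and $E,G$ measure the same sets.

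If $E(X)=G(X)\cap\lambda(E)$ for all $X$, then $G\rest\lambda(E)$ is whole. By the initial segment condition it belongs to $\exit(G)$. Then $E\in\exit(G)[x]$. But $E$ collapses $\lh(E)$, a contradiction.
\end{proof}

The comparison stops at a countable stage. Otherwise, the usual reflection argument gives some $\kappa>\delta$ at which both branches of length $\om_1$ use extenders derived from a single hull embedding $\sigma$. As $\sigma$ fixes $x$, the extensions of these extenders are also derived from $\sigma$. This contradicts Lemma \ref{lem:incompat}.

Let $A,B$ be the final nodes.

\begin{lem}\label{lem:dich}
Either $Q_m^\star\ins B^\star$, or $Q_n\in W[g]$.
\end{lem}
\begin{proof}
We first show that either $Q_m^\star\ins B^\star$ or $B^\star\pins A^\star$. This is clear if side $m$ did not move, so suppose it did. By Lemma \ref{lem:remember}, $A^\star$ remembers some $E$ used on side $m$. So $A^\star$ is unsound, and is not a proper segment of $B^\star$.

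Suppose $A^\star=B^\star=S$. Since $Q_n^\star$ is sound, side $n$ also moved, and $S$ remembers some $G$ used on side $n$. Both $E$ and $G$ have critical point $\kappa$, the least ordinal not in $\HH(S)$. Given $X\sub\kappa$, take $Y,Y'\in\HH(S)$ which witness remembering for $E$ and $G$ respectively. They agree below $\kappa$. Their least difference, if any, lies in $\HH(S)$, so it is at least $\max(\lambda(E),\lambda(G))$. This contradicts Lemma \ref{lem:incompat}.

Now suppose $B^\star\pins A^\star$. Then $B^\star$ is sound, so side $n$ did not move, and $B=Q_n$. Since $Q_n^\star$ is sound and projects to $\om$, it is coded by a real of $A^\star$. The reals of $A^\star$ are those of $A[x]$. These lie in $P[x]=W[g]$, because every subset of $\delta$ in $A$ is in $P$. So $Q_n^\star\in W[g]$, and hence $Q_n\in W[g]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:common}]
Run the argument with each of two mutually generic filters $g,g'$. The premouse $Q_n$ is coded by a canonical subset of $\delta$. If it belonged to both $W[g]$ and $W[g']$, it would belong to $W$, contradicting Lemma \ref{lem:notin}. So we may choose $g$ such that
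\[ \J(P^\star)=Q_m^\star\ins B^\star. \]
Let $R$ be the constituent of $B$ with $R^\star=P^\star$.

By Lemma \ref{lem:def}, $P^\star$ has the same universe as $P[x]$, and satisfies $\ZFC^-$. So it is not the $\Sigma_1$-hull of one of its ordinals. By Lemma \ref{lem:corr}(\ref{corr:gen}), $R$ is therefore buffered. It is passive since $P^\star$ is. Hence $R[x]$ has the same universe as $P[x]$. As $R$ is definable over $P^\star$, we have $R\models\ZFC^-$. In each of $P$ and $R$, the forcing $\BB\times\Coll(\om,\delta)$ has size $\delta$ and collapses $\delta$, so it is equivalent to $\Coll(\om,\delta)$. This gives part \ref{common:same}.

We have $R|\delta=M(\Tt_n^-)$, and $\delta$ is an $R$-cardinal. The trees $\Tt_m$ and $\Tt_n$ are above $\eta_m$ and $\eta_n$ respectively. So $R$ has the same subsets of $\alpha_m$ as $M^{m+1}$, and $P^\lp$ has the same subsets of $\alpha_m$ as $(M^m)^\lp$. Part \ref{common:lp} now follows from (\ref{eqn:lp}).

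Finally, if $\theta>\delta$ is a $P$-cardinal, then $(R|\theta)^\star=P^\star|\theta=(P|\theta)^\star$. So part \ref{common:def} follows from the uniformity in Lemma \ref{lem:def}.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{tm:main}]
In parts \ref{main:HOD} and \ref{main:mantle} it suffices to consider sets of ordinals $X\sub\alpha$, where $\alpha<\delta$ and $\delta$ is Woodin but not a limit of Woodins. Indeed, the models involved satisfy ZFC, and each set in question is coded by such an $X$. Fix $\eta<\delta$ above $\alpha$, $\lh(U^M)$ and all smaller Woodins. Note that ``$X\in M^\lp$'' is a first order assertion about the $(\alpha+1)$st linear iterate of $M|\delta$.

Part \ref{main:HOD}: Suppose $X\in\HOD^{M[G]}\cut M^\lp$. By homogeneity, $X\in M$. Choose an $M$-regular $\theta>\delta^{++M}$ and a formula $\varphi$ of the language of set theory such that $M|\theta$ satisfies:
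\begin{quote}
``$X\notin V^\lp$, and for some ordinal $\beta$, $\Coll(\om,\delta)$ forces that $X=\{\xi<\alpha\mid\varphi(\xi,\beta)\}$.''
\end{quote}
Let $\bar M$ be the transitive collapse of the set of definable elements of $M|\theta$. By elementarity, $\bar M$ contains objects $\bar X,\bar\alpha,\bar\eta,\bar\delta$ with the same first order properties. Apply Proposition \ref{prop:common} to $\bar M$, obtaining $j,P,R,x$.

Then $j(\bar X)$ is definable from ordinals over the universe of $P[x]$, which is also that of $R[x]$. By homogeneity over $R$, we get $j(\bar X)\in R$. So $j(\bar X)\in P^\lp$, contradicting the elementarity of $j$.

Part \ref{main:mantle}: Suppose $X\in\MM^M\cut M^\lp$. By the ground definability theorem of Laver and Woodin, the grounds form a uniformly definable family $\langle W_r\rangle$; see \cite{fhr}. By \cite{ddg}, $\Coll(\om,\delta)$ forces over $M$ that $X$ belongs to every $W_r$.

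Choose $\theta>\delta$ with $M|\theta\prec_{\Sigma_l}M$, for a large $l$. Then $M|\theta$ satisfies this forcing statement, and a large finite fragment of ZFC. Let $\bar M$ be the collapse of the definable elements of $M|\theta^{+M}$. Take $\bar X,\bar\alpha,\bar\eta,\bar\delta,\bar\theta\in\bar M$ with the corresponding properties, and apply Proposition \ref{prop:common}. Let $\theta'=j(\bar\theta)$.

By part \ref{common:def} of the proposition, $R|\theta'$ is definable over $(P|\theta')[x]$ by a formula which does not depend on $l$. So for large $l$, it satisfies the finite fragment of ZFC needed for the ground definability theorem. Also $(P|\theta')[x]$ is a set-generic extension of it. So $R|\theta'$ is one of the $W_r$ of $(P|\theta')[x]$, and $j(\bar X)\in R$. This gives the same contradiction as before.

Part \ref{main:bedrock}: Item (a) follows from part \ref{main:mantle}, since inaccessibility is downward absolute. A ground computes all sufficiently large successor cardinals correctly. So by (a), $\MM^M$ is not a ground, which gives (b).

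For (c), all models in the generic multiverse have the same mantle, and any two have a common ground \cite{ddg}. So one satisfying the Ground Axiom would be a bedrock of $M$. Finally, $V=\text{Ultimate-}L$ implies the Ground Axiom \cite{ultL}.

Part \ref{main:exact}: Let $\delta$ and $G$ be as in part \ref{main:HOD}. We claim that $M^\lp|\delta\sub\HOD^{M[G]}$.

Let $\tau<\delta$ be a cardinal of $M^\lp$. In $M[G]$, let $\mathcal{S}$ be the set of countable, sound, $(\om_1+1)$-iterable premice $Q$ such that $M^\lp|\tau\ins Q$, $\rho^\om(Q)\leq\tau$, and no $E\in\es_+^Q$ has $\crit(E)<\tau<\lh(E)$. By comparison, $\mathcal{S}$ is wellordered by $\ins$. Since $M^\lp$ has no total extenders, $(*)$ shows that $\mathcal{S}$ contains cofinally many segments of $M^\lp|\tau^{+M^\lp}$.

Suppose $M^\lp|\tau$ is ordinal definable in $M[G]$. Then so is each $Q\in\mathcal{S}$. Such a $Q$ is coded by a subset of $\tau$, so $Q\in M^\lp$ by part \ref{main:HOD}, and $Q$ has size $\tau$ there. Hence $M^\lp|\tau^{+M^\lp}$ is exactly the union of $\mathcal{S}$.

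By induction on $\tau$, the segments of $M^\lp$ at its cardinals below $\delta$ are thus produced by a single recursion over $M[G]$, which uses no parameters. This proves the claim.

Now let $W'$ be any ground of $M$. For all sufficiently large such $\delta$, $M[G]$ is a $\Coll(\om,\delta)$-extension of $W'$. By homogeneity, $M^\lp|\delta\sub\HOD^{M[G]}\sub W'$. So $M^\lp\sub\MM^M$, and equality follows from part \ref{main:bedrock}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{closson} E.~Closson. \emph{The Solovay sequence in derived models associated to mice}. PhD thesis, University of California, Berkeley, 2008.
\bibitem{fhr} G.~Fuchs, J.~D.~Hamkins and J.~Reitz. Set-theoretic geology. \emph{Ann. Pure Appl. Logic} 166 (2015), 464--501.
\bibitem{vm0} G.~Fuchs and R.~Schindler. Inner model theoretic geology. \emph{J. Symb. Log.} 81 (2016), 972--996.
\bibitem{jensen} R.~Jensen. \emph{A new fine structure for higher core models}. Manuscript, 1997.
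\bibitem{vm1} G.~Sargsyan and R.~Schindler. Varsovian models I. \emph{J. Symb. Log.} 83 (2018), 496--528.
\bibitem{vm2} G.~Sargsyan, R.~Schindler and F.~Schlutzenberg. Varsovian models II. arXiv:2110.12051.
\bibitem{sile} R.~Schindler and J.~Steel. The self-iterability of $L[E]$. \emph{J. Symb. Log.} 74 (2009), 751--779.
\bibitem{stacks} F.~Schlutzenberg. Iterability for (transfinite) stacks. \emph{J. Math. Log.} 21 (2021). arXiv:1811.03880.
\bibitem{odle} F.~Schlutzenberg. Ordinal definability in $L[\es]$. arXiv:2012.07185.
\bibitem{vmom} F.~Schlutzenberg. Varsovian models $\om$. arXiv:2212.14878.
\bibitem{star} F.~Schlutzenberg. $\star$-translation for Varsovian models. arXiv:2602.08184.
\bibitem{dmatm} J.~Steel. Derived models associated to mice. In \emph{Computational Prospects of Infinity, Part I}. World Scientific, 2008.
\bibitem{outline} J.~Steel. An outline of inner model theory. In \emph{Handbook of Set Theory}. Springer, 2010.
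\bibitem{ddg} T.~Usuba. The downward directed grounds hypothesis and very large cardinals. \emph{J. Math. Log.} 17 (2017).
\bibitem{ext} T.~Usuba. Extendible cardinals and the mantle. \emph{Arch. Math. Logic} 58 (2019), 71--75.
\bibitem{ultL} W.~H.~Woodin. In search of Ultimate-$L$: the 19th Midrasha Mathematicae lectures. \emph{Bull. Symb. Log.} 23 (2017), 1--109.
\bibitem{zeman} M.~Zeman. \emph{Inner Models and Large Cardinals}. De Gruyter, 2002.
\end{thebibliography}

\end{document}
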